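\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\kv}{\kappa_{\mathrm v}}
\newcommand{\K}{\mathcal K}

\title{A sharp bound and a rigidity theorem for vertex-connectivity under Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(G\) be a connected, locally finite, non-complete graph with minimum degree \(\delta\) and Bakry--\'Emery curvature at least \(K\). We prove that its vertex-connectivity is at least \((3\delta+4K+3)/9\), which improves the bound \((\delta+2K+5)/8\) of Horn, Purcilly, and Stevens. We also determine all parameters for which equality occurs. In particular, nonnegative curvature forces vertex-connectivity at least \((\delta+1)/3\), and the extremal graphs are exactly the lexicographic products of the two-way infinite path with a complete graph.
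\end{abstract}

\section{Introduction}

Bakry--\'Emery curvature \cite{BE,LY10} assigns to each vertex of a graph a number that depends only on the ball of radius two around it. A lower bound on this number nevertheless limits the ways in which the whole graph can be disconnected.

For the removal of edges, the case of nonnegative curvature is completely understood. Chen, Koolen, and Liu \cite{CKL} proved that the edge-connectivity is at least \(\delta(G)-1\), where \(\delta(G)\) is the minimum degree. Chen, Liu, and Yang \cite{CLYang} then found all the graphs attaining this value, none of which is finite. Less is known about the removal of vertices. Write \(\kv(G)\) for the vertex-connectivity of \(G\). To our knowledge, the best available estimate is the following one, due to Horn, Purcilly, and Stevens.

\begin{theorem}[\cite{HPS}]\label{thm:hps}
A connected non-complete graph \(G\) satisfying \(CD(\infty,K)\) has \(\kv(G)\geq(\delta(G)+2K+5)/8\).
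\end{theorem}

This leaves the problem of finding the optimal bound, even for \(K=0\). We solve it for nonnegatively curved graphs by means of an inequality that holds for every \(K\) and is also sharp for negative \(K\). Below, \(P_{\Z}[K_s]\) denotes the graph made of disjoint \(s\)-cliques \(V_i\), \(i\in\Z\), with all edges between \(V_i\) and \(V_{i+1}\).

\begin{theorem}\label{thm:main}
Let \(K\in\R\), and let \(G\) be a connected, locally finite, non-complete simple graph satisfying \(CD(\infty,K)\). Then
\begin{equation}\label{eq:main}
\kv(G)\geq\frac{3\delta(G)+4K+3}{9}.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}[(i)]
\item If \(K>0\), the inequality is strict.
\item If \(K=0\), equality holds if and only if \(G\cong P_{\Z}[K_s]\) for some \(s\geq1\).
\item If \(K<0\) and equality holds, then
\[
\bigl(\kv(G),\delta(G),K\bigr)=\bigl(s,\ 2m+s-1,\ \tfrac32(s-m)\bigr)
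\]
for some integers \(m>s\geq1\). Every such triple is realized by a finite graph.
\end{enumerate}
\end{theorem}

Read as upper bounds on \(4K\), \eqref{eq:main} gives \(9\kv-3\delta-3\), while Theorem~\ref{thm:hps} gives \(16\kv-2\delta-10\). The second quantity exceeds the first by \(7(\kv-1)+\delta>0\), so \eqref{eq:main} is the stronger statement for all parameters.

\begin{corollary}\label{cor:main}
Every connected, locally finite, non-complete graph \(G\) with nonnegative Bakry--\'Emery curvature satisfies \(\kv(G)\geq(\delta(G)+1)/3\), and this is best possible for each value of \(\kv(G)\). Unless \(G\) is one of the graphs \(P_{\Z}[K_s]\), and in particular if \(G\) is finite, \(\kv(G)\geq(\delta(G)+2)/3\).
\end{corollary}

This is a curvature counterpart of the theorem of Mader \cite{Mader} and Watkins \cite{Watkins} that \(\kv\geq2(\delta+1)/3\) for finite connected vertex-transitive graphs. We do not determine the optimal bound for \(K>0\), or the optimal coefficient of \(\delta\) when \(K=0\) and only finite graphs are allowed. Examples in Section~\ref{sec:examples} show that this coefficient lies between \(1/3\) and \(2/5\).

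When edges lie in few triangles, a better bound holds.

\begin{theorem}\label{thm:triangles}
Let \(G\) be as in Theorem~\ref{thm:main}, and suppose that each edge lies in at most \(\tau\) triangles. Then
\[
\kv(G)\geq\frac{2\delta(G)+2K-\tau}{4}.
\]
In particular, nonnegative curvature implies \(\kv(G)\geq\delta(G)/2\) for triangle-free \(G\), and this is best possible for each value of \(\kv(G)\).
\end{theorem}

The proof of Theorem~\ref{thm:main} adapts the strategy that Chen, Liu, and Yang \cite{CLYang} use for edge cuts. One selects an extremal vertex of a minimum cut, tests the curvature there against a vector suited to the cut, and, when equality holds, moves to an adjacent minimum cut and repeats. Test vectors that are constant on the two sides of a cut go back to \cite{HPS,CKL}.

The new difficulty is that the size of a vertex separator does not bound the number of edges leaving it, and that its vertices may divide their neighbors between the two sides in very different proportions. Our test vector therefore varies along the separator. The root is a vertex of the separator that maximizes
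\[
\frac{pq}{p+q+\sqrt{pq}},
\]
where \(p\) and \(q\) count its neighbors on the two sides. No computer calculation is needed.

\textbf{Related work on Ollivier Ricci curvature.}
For the Lin--Lu--Yau version \cite{LLY} of Ollivier's curvature \cite{O09}, Chen, Liu, and You \cite{CLYou} showed that the vertex-connectivity is at least the minimum degree times the curvature lower bound. They also gave an estimate involving the numbers of common neighbors. Their first bound is vacuous at curvature zero, in contrast with Corollary~\ref{cor:main}. Edge-connectivity under Lin--Lu--Yau curvature bounds is treated in \cite{CLYou,LiuXia,ZZ}.

\section{Preliminaries}

All graphs \(G=(V,E)\) are simple, connected, and locally finite. We write \(N(x)\) for the set of neighbors of \(x\), \(d(x)\) for its size, and \(N_2(x)\) for the set of vertices at distance two from \(x\). For \(A\subseteq V\), let \(d_A(v):=|N(v)\cap A|\).

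A finite set \(S\subseteq V\) is a \emph{separator} if \(V\setminus S\) can be partitioned into nonempty sets \(L\) and \(R\), called its \emph{sides}, with no edge between them. If \(G\) is not complete, \(\kv(G)\) is the least size of a separator. In that case the neighborhood of a vertex of minimum degree is a separator, so \(1\leq\kv(G)\leq\delta(G)\). Every vertex of a minimum separator has a neighbor in each side, since otherwise it could be moved out of the separator.

We use the non-normalized Laplacian \(\Delta f(x):=\sum_{y\in N(x)}(f(y)-f(x))\) and the forms
\[
\Gamma(f,g):=\tfrac12\bigl(\Delta(fg)-f\Delta g-g\Delta f\bigr),\qquad
\Gamma_2(f):=\tfrac12\Delta\Gamma(f,f)-\Gamma(f,\Delta f).
\]
The \emph{Bakry--\'Emery curvature} \(\K(x)\) is the largest \(K\) such that \(\Gamma_2(f)(x)\geq K\,\Gamma(f,f)(x)\) for all \(f:V\to\R\). The graph satisfies \(CD(\infty,K)\) if \(\K(x)\geq K\) for all \(x\).

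Adding a constant to \(f\) changes neither form. Suppose that \(f(x)=0\), and put \(u:=f|_{N(x)}\) and \(d:=d(x)\). Expanding the definitions gives \(\Gamma(f,f)(x)=|u|^2/2\) and the standard identity (compare \cite[Proposition~1]{HPS})
\begin{equation}\label{eq:gamma2}
\begin{split}
\Gamma_2(f)(x)={}&\frac12\Bigl(\sum_{y\in N(x)}u_y\Bigr)^2-\frac{d-3}{4}|u|^2
+\sum_{yy'\in E(G[N(x)])}(u_y-u_{y'})^2\\
&+\sum_{z\in N_2(x)}\ \sum_{y\in I_z}\left[\Bigl(u_y-\frac{f(z)}2\Bigr)^2-\frac{u_y^2}{4}\right],
\end{split}
\end{equation}
where \(I_z:=N(z)\cap N(x)\). Minimizing over the values \(f(z)\) yields the curvature matrix of Cushing, Kamtue, Liu, and Peyerimhoff, which we normalize as in \cite{CLYang}. Here \(I\) is the identity matrix, \(J\) is the all-ones matrix, and \(\mathcal L(H)\) is the positive-semidefinite Laplacian matrix of a graph \(H\).

\begin{proposition}[{\cite[Theorem~1.2 and Proposition~1.13]{CKLP}}]\label{prop:matrix}
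The curvature \(\K(x)\) is the smallest eigenvalue of \(2M_x\), where
\[
M_x:=\frac12J-\frac{d-3}{4}I+\mathcal L(G[N(x)])
+\sum_{z\in N_2(x)}\left(\frac34\Diag(\one_{I_z})-\frac{\one_{I_z}\one_{I_z}^{\mathsf T}}{|I_z|}\right).
\]
\end{proposition}

Our upper bounds on curvature all come from the next lemma. Given a root \(x\), let \(E_x\) be the set of edges that meet \(N(x)\) and do not contain \(x\). For \(y\in N(x)\), let \(o(y):=|N(y)\cap N_2(x)|\).

\begin{lemma}\label{lem:test}
For every \(g:V\to\R\), the vector \(u:=g|_{N(x)}\) satisfies
\[
2\K(x)|u|^2\leq2\Bigl(\sum_{y\in N(x)}u_y\Bigr)^2+4\sum_{vv'\in E_x}(g(v)-g(v'))^2-\sum_{y\in N(x)}\bigl(d-3+o(y)\bigr)u_y^2.
\]
\end{lemma}

\begin{proof}
Let \(f\) equal \(g\) on \(N(x)\), \(2g\) on \(N_2(x)\), and \(0\) elsewhere. By \eqref{eq:gamma2}, the right-hand side is \(4\Gamma_2(f)(x)\). The left-hand side is \(4\K(x)\Gamma(f,f)(x)\).
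\end{proof}

\section{Proof of the main result}

Let \(G\) be non-complete, and fix a minimum separator \(S\) with sides \(L\) and \(R\). Put \(s:=|S|\), \(\delta:=\delta(G)\), and
\[
m:=\frac{\delta+1-s}{2}>0,\qquad K_*:=\frac32(s-m)=\frac{9s-3\delta-3}{4}.
\]
Inequality \eqref{eq:main} is equivalent to \(K\leq K_*\). We will find a vertex \(x\in S\) with \(\K(x)\leq K_*\).

For \(z\in S\), define
\[
p_z:=d_L(z),\quad q_z:=d_R(z),\quad n_z:=p_z+q_z,\quad
h_z:=\frac{p_z-q_z}{n_z},\quad F_z:=\frac{p_zq_z}{n_z}.
\]
We have \(p_z,q_z\geq1\). Since \(z\) has at most \(s-1\) neighbors in \(S\),
\begin{equation}\label{eq:n}
n_z\geq\delta-s+1=2m.
\end{equation}
From \(1-h_z=2q_z/n_z\) and \(1+h_z=2p_z/n_z\), we obtain
\begin{equation}\label{eq:hF}
p_z(1-h_z)=q_z(1+h_z),\qquad p_z(1-h_z)^2+q_z(1+h_z)^2=4F_z.
\end{equation}

\subsection{A test vector on the separator}

Take any \(x\in S\) as the root, and write \(p,q,n,h,F\) for \(p_x,q_x,n_x,h_x,F_x\). Set
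\[
X:=N(x)\cap L,\quad Y:=N(x)\cap R,\quad Z:=N(x)\cap S,\quad W:=S\setminus(Z\cup\{x\}),
\]
and let \(t:=|Z|\) and \(w:=|W|\). Thus \(d:=d(x)=n+t\) and \(t+w=s-1\). Define
\[
g(v):=\begin{cases}
1-h,&v\in L,\\
-1-h,&v\in R,\\
h_v-h,&v\in Z,\\
0,&v\in W\cup\{x\}.
\end{cases}
\]
Let \(u:=g|_{N(x)}\) and \(\sigma:=\sum_{z\in Z}(h_z-h)\). For \(z\in Z\), let \(o'(z)\) be the number of neighbors of \(z\) in \((L\setminus X)\cup(R\setminus Y)\), and put
\[
c_z:=3m-n-o'(z).
\]

\begin{lemma}\label{lem:local}
We have
\begin{equation}\label{eq:local}
2(\K(x)-K_*)|u|^2\leq\sum_{z\in Z}\Bigl[16(F_z-F)+c_z(h_z-h)^2\Bigr]-2\sigma^2-2pqh^2-2F(n-2m).
\end{equation}
If equality holds, then \(o(y)=\delta-p-t\) for all \(y\in X\), and \(o(y)=\delta-q-t\) for all \(y\in Y\).
\end{lemma}

\begin{proof}
Write \(\alpha:=1-h\), \(\beta:=-1-h\), and \(U:=\sum_{z\in Z}u_z^2\). Both \(\alpha\) and \(\beta\) are nonzero. By \eqref{eq:hF},
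\[
p\alpha+q\beta=0,\qquad p\alpha^2+q\beta^2=4F.
\]
In particular, the entries of \(u\) sum to \(\sigma\).

We first estimate the sum over \(E_x\) in Lemma~\ref{lem:test}. Edges inside \(L\) or inside \(R\) contribute nothing, and there are no edges between \(L\) and \(R\). Four kinds of edges remain.
\begin{itemize}
\item The edges from a vertex \(z\in Z\) to \(L\cup R\) contribute \(p_z(1-h_z)^2+q_z(1+h_z)^2=4F_z\).
\item The edges between \(W\) and \(X\cup Y\) contribute at most \(w(p\alpha^2+q\beta^2)=4wF\).
\item The edges inside \(Z\) contribute at most \(\sum_{\{z,z'\}\subseteq Z}(u_z-u_{z'})^2=tU-\sigma^2\).
\item The edges between \(Z\) and \(W\) contribute \(\sum_{z\in Z}d_W(z)u_z^2\).
\end{itemize}

Next we count neighbors in \(N_2(x)\). A vertex \(y\in X\) has at most \(1+(p-1)+t\) neighbors in \(\{x\}\cup N(x)\). Hence
\begin{equation}\label{eq:out}
o(y)\geq\delta-p-t,\qquad\text{that is,}\qquad d-3+o(y)\geq\delta+q-3.
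\end{equation}
In the same way, \(d-3+o(y)\geq\delta+p-3\) for \(y\in Y\). For \(z\in Z\), we have \(o(z)=d_W(z)+o'(z)\). Since \(d_W(z)\leq w\), Lemma~\ref{lem:test} now gives
\begin{align*}
2\K(x)|u|^2\leq{}&16\sum_{z\in Z}F_z+16wF-2\sigma^2+\sum_{z\in Z}\bigl(4t+3w-(d-3)-o'(z)\bigr)u_z^2\\
&-(\delta+q-3)p\alpha^2-(\delta+p-3)q\beta^2.
\end{align*}

Subtract \(2K_*|u|^2=3(s-m)(p\alpha^2+q\beta^2+U)\) from both sides. The coefficient of \(u_z^2\) becomes
\[
4t+3w-(n+t-3)-o'(z)-3(s-m)=3m-n-o'(z)=c_z.
\]
Because \(\delta-3+3(s-m)=4(s-1)-m\), the terms in \(\alpha\) and \(\beta\) become
\[
-\bigl(4(s-1)-m\bigr)4F-pq(\alpha^2+\beta^2)=-16(t+w)F-2pqh^2-2F(n-2m).
\]
Here we used \(\alpha^2+\beta^2=2+2h^2\) and \(pq=Fn\). This proves \eqref{eq:local}. As \(\alpha\beta\neq0\), equality in \eqref{eq:local} requires equality in \eqref{eq:out} and in its analogue for \(Y\).
\end{proof}

\subsection{The choice of the root}

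For \(z\in S\), define \(\theta_z\in(-\pi/2,\pi/2)\) by \(\sin\theta_z=h_z\). Then \(\cos\theta_z=2\sqrt{p_zq_z}/n_z\), so \(4F_z=n_z\cos^2\theta_z\). By \eqref{eq:n},
\begin{equation}\label{eq:mcos}
m\cos^2\theta_z\leq2F_z.
\end{equation}
Call \(x\in S\) \emph{extremal} if it maximizes
\[
\frac{F_z}{2+\cos\theta_z}=\frac12\cdot\frac{p_zq_z}{p_z+q_z+\sqrt{p_zq_z}}
\]
over \(z\in S\). From now on the root \(x\) is extremal. Put
\[
\theta:=\theta_x,\qquad r:=\sqrt{pq},\qquad\chi:=2+\cos\theta,\qquad\eps_z:=1-\cos(\theta_z-\theta).
\]
Then \(2<\chi\leq3\) and \(2F=r\cos\theta\). Extremality says that
\begin{equation}\label{eq:extremal}
F_z\leq\frac{F(2+\cos\theta_z)}{\chi}\qquad\text{for all }z\in S.
\end{equation}

\begin{lemma}\label{lem:pair}
For every \(z\in Z\),
\begin{equation}\label{eq:pair}
16(F_z-F)+c_z(h_z-h)^2\leq-\frac{8r}{\chi}\,h(h_z-h)-\frac{2r}{\chi}\,\eps_z.
\end{equation}
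\end{lemma}

\begin{proof}
The statement is unaffected by interchanging \(L\) and \(R\), so we may assume that \(p\geq q\). Then \(\theta\geq0\). We have
\[
\cos\theta\,(\cos\theta_z-\cos\theta)+\sin\theta\,(\sin\theta_z-\sin\theta)=-\eps_z.
\]
Combining this with \eqref{eq:extremal} and \(2F=r\cos\theta\) gives
\[
16(F_z-F)\leq\frac{8r}{\chi}\cos\theta\,(\cos\theta_z-\cos\theta)=-\frac{8r}{\chi}\bigl(h(h_z-h)+\eps_z\bigr).
\]
With \(\varphi:=(\theta+\theta_z)/2\), we also have
\[
(h_z-h)^2=4\cos^2\varphi\,\sin^2\frac{\theta_z-\theta}{2}=2\eps_z\cos^2\varphi.
\]
It therefore suffices to show that
\begin{equation}\label{eq:claim}
c_z\cos^2\varphi\leq\frac{3r}{\chi}.
\end{equation}

Suppose first that \(\theta_z\geq0\). Both angles lie in \([0,\pi/2)\), so \(\cos^2\varphi\leq\cos^2\theta_v\) for some \(v\in\{x,z\}\). By \eqref{eq:n}, \(c_z\leq m\). Using \eqref{eq:mcos}, \eqref{eq:extremal}, and \(2F\leq r\) in turn, we obtain
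\[
c_z\cos^2\varphi\leq m\cos^2\theta_v\leq2F_v\leq\frac{6F}{\chi}\leq\frac{3r}{\chi}.
\]

Suppose now that \(\theta_z<0\). Then \(q_z>n_z/2\geq m\). At most \(q\) neighbors of \(z\) lie in \(Y\), so \(o'(z)\geq q_z-q\geq m-q\). Hence
\[
c_z\leq2m-n+q\leq q\leq r\leq\frac{3r}{\chi},
\]
and \eqref{eq:claim} holds again.
\end{proof}

We sum \eqref{eq:pair} over \(z\in Z\) and substitute the result into \eqref{eq:local}. The terms involving \(\sigma\) and \(h\) are \(-2\sigma^2-8rh\sigma/\chi-2r^2h^2\). Completing the square gives
\begin{equation}\label{eq:final}
(\K(x)-K_*)|u|^2\leq-\Bigl(\sigma+\frac{2rh}{\chi}\Bigr)^2-r^2h^2\Bigl(1-\frac4{\chi^2}\Bigr)-F(n-2m)-\frac r\chi\sum_{z\in Z}\eps_z.
\end{equation}
Each of the four terms on the right is nonpositive, and \(|u|^2\geq4F>0\). Thus \(\K(x)\leq K_*\), which proves \eqref{eq:main}. Note that the argument uses the curvature only at one vertex of \(S\).

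\subsection{The equality case}

\begin{lemma}\label{lem:equality}
Suppose that \(\K(z)\geq K_*\) for all \(z\in S\). Then \(m\) is an integer, \(m\geq s\), and there are cliques \(X\subseteq L\) and \(Y\subseteq R\) of size \(m\) with the following properties.
\begin{enumerate}[(a)]
\item \(S\) is a clique, and \(N(z)\setminus S=X\cup Y\) for every \(z\in S\).
\item Every vertex of \(X\cup S\cup Y\) has degree \(\delta\).
\item \(X\) is a separator with \(L\setminus X\) as one side, and \(Y\) is a separator with \(R\setminus Y\) as one side.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(x\) be any extremal vertex, with \(X,Y,Z\) as above. The left-hand side of \eqref{eq:final} is nonnegative. So every term on the right vanishes, and equality holds in \eqref{eq:local} and in each instance of \eqref{eq:pair}.

Since \(\chi>2\), we get \(h=0\) and \(n=2m\). Thus \(p=q=m\), and \(m\) is an integer. Now \(2m+t=d\geq\delta=2m+s-1\) shows that \(Z=S\setminus\{x\}\) and \(d=\delta\). For \(z\in Z\), the identity \(\eps_z=0\) gives \(\theta_z=\theta=0\), and equality in \eqref{eq:pair} then gives \(F_z=F\). It follows that \(p_z=q_z=m\) for all \(z\in S\). Hence every vertex of \(S\) is extremal. By what we have just shown, \(S\) is a clique whose vertices have degree \(\delta\).

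Let \(y\in X\). By Lemma~\ref{lem:local}, \(o(y)=\delta-p-t=m\). Therefore
\[
\delta\leq d(y)=1+d_X(y)+d_Z(y)+o(y)\leq1+(p-1)+t+o(y)=\delta.
\]
So \(d(y)=\delta\), and \(y\) is adjacent to all other vertices of \(X\cup S\). Each \(z\in S\) has exactly \(m=|X|\) neighbors in \(L\), whence \(N(z)\cap L=X\). The same reasoning applies to \(Y\), and (a) and (b) follow.

The \(m\) neighbors of \(y\) in \(N_2(x)\) lie in \(L\setminus X\), so this set is nonempty. By (a), it has no neighbor in \(S\cup R\). This proves (c) for \(X\), and the proof for \(Y\) is the same. Finally, \(m=|X|\geq\kv(G)=s\).
\end{proof}

Assume that \(G\) satisfies \(CD(\infty,K)\) and that equality holds in \eqref{eq:main}. Then \(K=K_*\), and Lemma~\ref{lem:equality} applies to every minimum separator. In particular, \(K=3(s-m)/2\) and \(\delta=2m+s-1\) for an integer \(m\geq s\). This proves (i) and the first assertion of (iii).

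If \(K=0\), then \(m=s\) and \(\delta=3s-1\). Put \(V_0:=S\) and \(L_0:=L\). Suppose that \(V_i\) is a minimum separator with \(L_i\) as one side. Lemma~\ref{lem:equality} provides an \(s\)-clique \(V_{i+1}\subseteq L_i\) that is completely joined to \(V_i\). It is again a minimum separator, with \(L_{i+1}:=L_i\setminus V_{i+1}\) as one side. We continue indefinitely, and construct \(V_{-1},V_{-2},\ldots\) inside \(R\) in the same manner.

The result is a family of disjoint \(s\)-cliques \(V_i\), \(i\in\Z\), in which consecutive members are completely joined. By (b), each vertex of \(V_i\) has degree \(3s-1\), so it has no neighbor outside \(V_{i-1}\cup V_i\cup V_{i+1}\). As \(G\) is connected, \(G\cong P_{\Z}[K_s]\).

\subsection{Verification of the extremal graphs}\label{sec:examples}

Let \((a_i)\) be a sequence of positive integers indexed by an interval of \(\Z\) with at least three elements, and put \(a_i:=0\) outside this interval. Let \(G(a)\) consist of disjoint cliques \(V_i\) of size \(a_i\), with all edges between consecutive cliques. Curvatures of graphs of this type, known as antitrees, were computed in \cite{CLMP}. We prove directly the estimate that we need.

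A vertex of \(V_i\) has degree \(a_{i-1}+a_i+a_{i+1}-1\). A finite set is a separator exactly when it contains a whole clique \(V_i\) and omits a vertex on each side of that clique. Hence \(\kv(G(a))\) is the minimum of \(a_i\) over the indices that are not endpoints of the interval.

\begin{lemma}\label{lem:layers}
Every vertex \(x\in V_i\) of \(G(a)\) satisfies
\[
2\K(x)\geq\min\bigl\{3a_i-a_{i-1}-a_{i+1}-\max\{a_{i-2},a_{i+2}\},\ \ 3a_{i-1}+3a_{i+1}-a_i\bigr\}.
\]
\end{lemma}

\begin{proof}
Write \((a',a,b,c,c'):=(a_{i-2},\ldots,a_{i+2})\) and \(t:=b-1\), and denote the minimum by \(\mu\). By Proposition~\ref{prop:matrix}, we must show that \(4M_x\succeq\mu I\).

The set \(N(x)\) has three parts \(V_{i-1}\), \(V_i\setminus\{x\}\), and \(V_{i+1}\), some of which may be empty. On the vectors that are supported in one part and sum to zero, \(4M_x\) acts as multiplication by
\[
3(a'+a+b)-c,\qquad3(a+b+c),\qquad3(b+c+c')-a,
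\]
respectively. Each of these numbers is at least \(\mu\).

The orthogonal complement of these eigenvectors consists of the vectors \(u\) that are constant on each part. If the three values of \(u\) are \(\alpha,\gamma,\beta\), then
\begin{align*}
4u^{\mathsf T}M_xu={}&2(a\alpha+t\gamma+c\beta)^2+4at(\alpha-\gamma)^2+4ct(\beta-\gamma)^2\\
&-(a+b+c-4)|u|^2-a'a\alpha^2-c'c\beta^2\\
={}&2(a\alpha-t\gamma+c\beta)^2+(3b-a-c-a')a\alpha^2+(3b-a-c-c')c\beta^2\\
&+(3a+3c-b+4)t\gamma^2.
\end{align*}
This is at least \(\mu(a\alpha^2+t\gamma^2+c\beta^2)=\mu|u|^2\).
\end{proof}

The constant sequence \(a_i=s\), \(i\in\Z\), gives \(P_{\Z}[K_s]\). It has \(\kv=s\) and \(\delta=3s-1\), and its curvature is nonnegative by Lemma~\ref{lem:layers}. This completes the proof of (ii).

For (iii), let \(m>s\geq1\), and take the finite sequence
\[
a_0=s,\qquad a_{\pm1}=m,\qquad a_{\pm j}=m+j-2\quad(2\leq j\leq s+2).
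\]
Then \(\kv=s\). The sum \(a_{i-1}+a_i+a_{i+1}\) equals \(2m+s\) for \(|i|\leq1\), is at least \(3m\) for \(2\leq|i|\leq s+1\), and equals \(2m+2s-1\) for \(|i|=s+2\). Hence \(\delta=2m+s-1\).

The second entry of the minimum in Lemma~\ref{lem:layers} is positive for every \(i\). The first entry equals \(3(s-m)\) for \(i=0\). For \(i\geq1\), we have
\[
a_{i-2},a_{i-1}\leq a_i,\qquad a_{i+1}\leq a_i+1,\qquad a_{i+2}\leq a_i+2,
\]
so the first entry is at least \(-3\geq3(s-m)\). Negative indices are symmetric. The graph therefore satisfies \(CD(\infty,3(s-m)/2)\). Theorem~\ref{thm:main} is now proved, and Corollary~\ref{cor:main} follows from its case \(K=0\).

Finally, consider the three-term sequence \((k,s,k)\), where \(s\leq k\leq3s/2\). It gives the join of \(K_s\) with two disjoint copies of \(K_k\); such joins serve as examples for Lin--Lu--Yau curvature in \cite{CLYou}. By Lemma~\ref{lem:layers}, this graph satisfies \(CD(\infty,K)\) with \(K=(3s-2k)/2\geq0\), and
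\[
\kv=s=\frac{2\delta+2K+2}{5}.
\]
This is at most \(6/5\) times the right-hand side of \eqref{eq:main}. Taking \(2k=3s\) gives finite graphs of nonnegative curvature with \(\kv=2(\delta+1)/5\).

\section{Graphs with few triangles}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Let \(S\) be a minimum separator, with sides \(L,R\) and size \(s\). There is a function \(\psi\) equal to \(1\) on \(L\) and to \(-1\) on \(R\) such that \(\Delta\psi=0\) on \(S\). Indeed, this is a finite linear system, and it is strictly diagonally dominant because every vertex of \(S\) has a neighbor outside \(S\).

Choose \(x\in S\) maximizing \(\sum_{y\in N(x)}(\psi(y)-\psi(x))^2\), and apply Lemma~\ref{lem:test} to \(g:=\psi-\psi(x)\). The entries of \(u\) sum to \(\Delta\psi(x)=0\). Also \(u\neq0\), since \(x\) has neighbors in both sides. Any edge of \(E_x\) along which \(g\) changes has an end in \(S\setminus\{x\}\). By the choice of \(x\), the sum over \(E_x\) is therefore at most \((s-1)|u|^2\). Moreover, \(o(y)\geq\delta-1-\tau\) for all \(y\in N(x)\). Dividing by \(|u|^2\), we obtain
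\[
2K\leq4(s-1)-(\delta-3)-(\delta-1-\tau)=4s-2\delta+\tau,
\]
which is the asserted bound.

For sharpness, delete from \(P_{\Z}[K_s]\) all edges inside the cliques \(V_i\). The resulting graph is bipartite and \(2s\)-regular, and each \(V_i\) is a separator of size \(s\). Let \(x\in V_i\). The set \(N(x)=V_{i-1}\cup V_{i+1}\) is independent. Of the vertices in \(N_2(x)\), exactly \(s-1\) are adjacent to all of \(N(x)\), \(s\) are adjacent only to its part \(V_{i-1}\), and \(s\) only to its part \(V_{i+1}\). Consequently,
\[
M_x=(sI_s-J_s)\oplus(sI_s-J_s)+\frac1{2s}J_{2s}\succeq0.
\]
So the curvature is nonnegative, and \(\kv=s=\delta/2\).
\end{proof}

\end{document}
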